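\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of bifurcation from the essential spectrum\\ under local conditions on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Zhong and Zhou proved that $\lambda=0$ is a bifurcation point for $-\Delta u+\lambda u=q(x)g(u)$ in $H^1(\R^N)$. Their weight $q$ need not be radial and has a positive limit at infinity, and $g$ is restricted only near $0$. We give a short, self-contained proof. We minimize the energy per unit mass over an $L^2$-ball. For this problem, any nonzero weak limit of a translated minimizing sequence has a translate that is a minimizer. So we need no strong convergence, no strict energy inequality and no solution of the equation at infinity.
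\end{abstract}

\section{Introduction}

Let $N\ge1$ and consider weak solutions of
\begin{equation}\label{eq:P}
-\Delta u+\lambda u=q(x)g(u)\quad\text{in }\R^N,\qquad u\in H^1(\R^N)\setminus\{0\}.
\end{equation}
One says that $\lambda=0$ is a \emph{bifurcation point} if there are solutions $(\lambda_n,u_n)$ with $\lambda_n\to0$ and $\|u_n\|_{H^1}\to0$. We assume:
\begin{itemize}
\item[(G1)] for some $s_1>0$, $g\in C([0,s_1])$, $g(0)=0$ and $g>0$ on $(0,s_1]$;
\item[(G2)] $g(s)/s^{1+\sigma}\to A$ as $s\to0^+$, for some $\sigma\in(0,4/N)$ and $A>0$;
\item[(Q)] $q\in L^\infty(\R^N)$ and $\inf q=\lim_{|x|\to\infty}q(x)=:q_\infty>0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(G1), (G2)} and {\rm(Q)}. There is $C>0$ such that, for every sufficiently small $\eps>0$, problem \eqref{eq:P} has a solution $(\lambda,u)$ with
\[
0<u\le s_1,\qquad \|u\|_{H^1}+\|u\|_\infty\le C\eps,\qquad 0<\lambda\le C\eps^\sigma .
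\]
In particular, $\lambda=0$ is a bifurcation point for \eqref{eq:P}.
\end{theorem}

The last sentence is the main theorem of Zhang, Zhong and Zhou \cite[Theorem 1.1]{ZZZ}, who also assume $\sup q>q_\infty$.

\paragraph{Previous results and proofs.}
Stuart \cite{St82,St83} proved bifurcation for pure powers and suitable weights tending to $0$. He asked about nonradial weights that do not tend to $0$. Zhu and Zhou \cite{ZZ} and Stuart \cite{St89} answered this under global conditions on the nonlinearity, by minimizing the energy on $L^2$-spheres; see the account in \cite[Section 1]{ZZZ}. Badiale and Pomponio \cite{BP} treated power nonlinearities by a finite-dimensional reduction. Jeanjean \cite{J} needed only local conditions, but for nonlinearities vanishing as $|x|\to\infty$.

The only proof I know under the hypotheses above is that of \cite{ZZZ}. It truncates $g$ to obtain an Ambrosetti--Rabinowitz condition and applies the mountain pass theorem. Compactness comes from a strict comparison with the equation at infinity, which uses the Berestycki--Lions ground state and its mountain pass characterization by Jeanjean and Tanaka. Smallness in $H^1$ uses the Pohozaev identity and the asymptotic results of \cite{JZZ}. Smallness in $L^\infty$ uses blow-up, Liouville theorems and Calder\'on--Zygmund estimates.

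For continuous $q$ there is another route: truncate $g$, quote the theorem of \cite{ZZ}, and add an $L^\infty$ bound. This leaves the main work to the concentration-compactness argument of \cite{ZZ}. On a sphere one must show that a minimizing sequence loses no mass. Even the streamlined argument of Jeanjean and Lu for constant $q$ \cite[Section 2]{JL} first studies the minimal energy $E_m$ at mass $m$. It shows that $E_m$ is continuous and that $E_m/m$ is nonincreasing, strictly so once $E_m$ is attained, and then it excludes dichotomy.

\paragraph{What is new.}
The contribution of this note is the proof. We minimize the \emph{ratio} of energy to mass over an $L^2$-\emph{ball}. If $-\mu$ is the infimum, then
\[
\Phi=\text{energy}+\mu\cdot\text{mass}
\]
is nonnegative on the ball and tends to $0$ along minimizing sequences. If such a sequence splits into two pieces, $\Phi$ tends to $0$ on each piece. So loss of mass is harmless and need not be excluded. Escape to infinity is also harmless, because $q\ge q_\infty$. The same formulation gives $\lambda\ge\mu>0$ at once.

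Beyond basic real and functional analysis, we use only the following textbook facts.
\begin{itemize}
\item The Sobolev--Rellich theorem: for a cube $Q$ and $2\le p\le2+4/N$, the embedding $H^1(Q)\subset L^p(Q)$ is compact.
\item The Lagrange multiplier rule.
\item For $a>0$, the operator $R_a=(a-\Delta)^{-1}=\int_0^\infty e^{-at}e^{t\Delta}\,dt$ on $L^2(\R^N)$ is convolution with a strictly positive kernel.
\end{itemize}

The individual devices have precedents. The ratio of energy to mass appears in work on solitons and constrained minimizers \cite{BS,BF}. Minimization over an $L^2$-ball, and the resulting sign of the multiplier, come from \cite{BM,MS,Sch}. Step 2 below is the classical nonvanishing argument of Lieb and Lions \cite{Lieb,Lions}. The splitting in Step 3 is an easy case of the Brezis--Lieb lemma \cite{BL}. Both are proved here in full. As in \cite{ZZZ}, we truncate $g$ and remove the truncation by an $L^\infty$ bound.

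We prescribe an upper bound on the mass, rather than the mass itself or $\lambda$. The construction in \cite{ZZZ} gives a solution for each small $\lambda>0$. That property is not part of their theorem, and we do not claim it.

\section{Proof of Theorem \ref{thm:main}}

Integrals are over $\R^N$ unless limits are shown. Put
\[
p=2+\sigma,\qquad f(s)=g(\min\{s^+,s_1\}),\qquad F(s)=\int_0^s f(t)\,dt\qquad(s\in\R),
\]
where $s^+=\max\{s,0\}$. By (G1) and (G2), $g(s)/s^{p-1}$ lies between two positive constants on $(0,s_1]$. Hence there are $K,\kappa>0$ such that
\begin{gather}
0\le qf(s)\le K\min\{|s|,|s|^{p-1}\},\qquad 0\le 2qF(s)\le K\min\{s^2,|s|^p\}\qquad(s\in\R),\label{eq:up}\\
2qF(s)\ge\kappa s^p\qquad(0\le s\le s_1).\label{eq:low}
\end{gather}
Since $f$ is continuous with at most linear growth, the energy
\[
E(u)=\|\nabla u\|_2^2-2\int qF(u)
\]
is $C^1$ on $H^1=H^1(\R^N)$. Fix $\eps>0$ and define
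\[
B=\{u\in H^1:\|u\|_2^2\le\eps^2\},\qquad
\mu=-\inf_{u\in B\setminus\{0\}}\frac{E(u)}{\|u\|_2^2},\qquad
\Phi(u)=E(u)+\mu\|u\|_2^2 .
\]
By \eqref{eq:up} we have $\mu\le K$, and by definition
\begin{equation}\label{eq:pos}
\Phi\ge0\quad\text{on }B.
\end{equation}

\paragraph{Step 1: $\mu>0$.}
Take $0\le\varphi\in C_c^\infty(\R^N)$ with $\|\varphi\|_2=\eps$, and let $\varphi_t(x)=t^{N/2}\varphi(tx)$. Then $\varphi_t\in B$. For small $t>0$ we have $\varphi_t\le s_1$, and \eqref{eq:low} together with $N\sigma/2<2$ gives
\[
E(\varphi_t)\le t^2\|\nabla\varphi\|_2^2-\kappa\, t^{N\sigma/2}\|\varphi\|_p^p<0 .
\]

\paragraph{Step 2: a nonzero weak limit.}
Choose $u_n\in B\setminus\{0\}$ with $\mu_n:=-E(u_n)/\|u_n\|_2^2\to\mu$ and $\mu_n\ge\mu/2$. Then $\Phi(u_n)=(\mu-\mu_n)\|u_n\|_2^2\to0$. With $c=\min\{1,\mu/2\}$,
\begin{equation}\label{eq:basic}
c\|u_n\|_{H^1}^2\le\|\nabla u_n\|_2^2+\mu_n\|u_n\|_2^2=2\int qF(u_n)\le K\min\{\eps^2,\|u_n\|_p^p\}.
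\end{equation}
In particular $(u_n)$ is bounded in $H^1$. Let $Q=(0,1)^N$, and let $y_n$ maximize $\|u_n\|_{L^p(y+Q)}$ over $y\in\Z^N$. The Sobolev inequality $\|w\|_{L^p(Q)}^2\le S\|w\|_{H^1(Q)}^2$, applied on each cube, gives
\[
\|u_n\|_p^p=\sum_{y\in\Z^N}\|u_n\|_{L^p(y+Q)}^{p-2}\,\|u_n\|_{L^p(y+Q)}^{2}
\le S\,\|u_n\|_{L^p(y_n+Q)}^{p-2}\,\|u_n\|_{H^1}^2 .
\]
Comparing with \eqref{eq:basic}, we get $\|u_n\|_{L^p(y_n+Q)}^{p-2}\ge c/(KS)$. Along a subsequence, $u_n(\cdot+y_n)\rightharpoonup v$ in $H^1$, and $v\ne0$ by Rellich's theorem on $Q$.

\paragraph{Step 3: a translate $u$ of $v$ lies in $B$ and satisfies $\Phi(u)=0$.}
Write $u_n=v_n+w_n$ with $v_n=v(\cdot-y_n)$. The functions $r_n=w_n(\cdot+y_n)$ tend to $0$ weakly in $H^1$, hence strongly in $L^2_{\rm loc}$. Therefore
\begin{equation}\label{eq:cross}
\int\nabla v_n\cdot\nabla w_n=\int\nabla v\cdot\nabla r_n\to0,\qquad \int|v_nw_n|=\int|v\,r_n|\to0 .
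\end{equation}
(For the second limit, apply Cauchy--Schwarz inside and outside a large ball.) For all $a,b\in\R$,
\begin{equation}\label{eq:ab}
q\,|F(a+b)-F(a)-F(b)|=\Big|\int_0^a\big(qf(b+t)-qf(t)\big)\,dt\Big|\le2K|ab| .
\end{equation}
Indeed, by symmetry we may assume $|a|\le|b|$, and then both $qf(b+t)$ and $qf(t)$ lie in $[0,2K|b|]$. From \eqref{eq:cross} and \eqref{eq:ab},
\begin{equation}\label{eq:split}
\|u_n\|_2^2=\|v_n\|_2^2+\|w_n\|_2^2+o(1),\qquad \Phi(u_n)=\Phi(v_n)+\Phi(w_n)+o(1).
\end{equation}
Since $\|v_n\|_2=\|v\|_2>0$, the first identity shows that all translates of $v$ lie in $B$, and that $w_n\in B$ for large $n$. Thus $\Phi(w_n)\ge0$ by \eqref{eq:pos}, and the second identity gives
\[
\limsup_{n\to\infty}\Phi(v_n)\le0 .
\]
If some $y\in\Z^N$ occurs infinitely often among the $y_n$, then $u=v(\cdot-y)$ satisfies $\Phi(u)\le0$. Otherwise $|y_n|\to\infty$, and (Q) and dominated convergence give
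\[
\int qF(v_n)=\int q(x+y_n)F(v)\ \longrightarrow\ q_\infty\int F(v)\le\int qF(v).
\]
In this case $u=v$ satisfies $\Phi(u)\le\lim\Phi(v_n)\le0$. In both cases $u\in B\setminus\{0\}$, and $\Phi(u)=0$ by \eqref{eq:pos}.

\paragraph{Step 4: the equation.}
The function $u$ minimizes $\Phi$ on $B$, and so on the sphere $\{w\in H^1:\|w\|_2=\|u\|_2\}$. Hence there is $\nu\in\R$ with $\Phi'(u)w=-2\nu\int uw$ for all $w\in H^1$. Since $\Phi(tu)\ge\Phi(u)$ for $0\le t\le1$, we have $\Phi'(u)u\le0$, so $\nu\ge0$. Thus
\begin{equation}\label{eq:EL}
-\Delta u+\lambda u=qf(u),\qquad \lambda:=\mu+\nu>0 .
\end{equation}

\paragraph{Step 5: smallness.}
We have $u=R_\lambda(qf(u))$ with $0\le qf(u)\in L^2$. As $u\neq0$, it follows that $u>0$. By \eqref{eq:EL} and \eqref{eq:up},
\[
u=R_1\big(qf(u)+(1-\lambda)u\big)\le(K+1)R_1u .
\]
Since $R_1$ preserves order, iteration gives $u\le(K+1)^NR_1^Nu$. The operator $R_1^N$ is bounded from $L^2$ to $L^\infty$, because its Fourier multiplier $(1+|\xi|^2)^{-N}$ is in $L^2(\R^N)$. Hence
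\[
\|u\|_\infty\le C_0\|u\|_2\le C_0\eps,
\]
where $C_0$ depends only on $N$ and $K$.

Now let $\eps\le s_1/C_0$. Then $0<u\le s_1$, so $f(u)=g(u)$ and $(\lambda,u)$ solves \eqref{eq:P}. Testing \eqref{eq:EL} with $u$ and using \eqref{eq:up},
\[
\|\nabla u\|_2^2+\lambda\|u\|_2^2=\int qf(u)u\le K(C_0\eps)^\sigma\|u\|_2^2 .
\]
Therefore $\lambda\le K(C_0\eps)^\sigma$ and $\|u\|_{H^1}^2\le(1+Ks_1^\sigma)\eps^2$. This proves Theorem \ref{thm:main}. \qed

\section{An extension}

This section is not needed for Theorem \ref{thm:main}. It shows that the same five steps allow a weight on $\lambda u$ and do not require the nonlinearity to behave like a power.

\begin{theorem}\label{thm:ext}
Let $V$ be measurable, with $0<V_0\le V(x)\le V_\infty=\lim_{|y|\to\infty}V(y)<\infty$. Let $h:\R^N\times[0,s_1]\to[0,\infty)$ be bounded, measurable in $x$ and continuous in $s$. Assume:
\begin{itemize}
\item[\rm(a)] $h(x,s)/s\to0$ as $s\to0^+$, uniformly in $x$;
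\item[\rm(b)] $s^{-2-4/N}\int_0^sh(x,t)\,dt\to\infty$ as $s\to0^+$, uniformly in $x$;
\item[\rm(c)] for each $s$, the limit $h_\infty(s)=\lim_{|y|\to\infty}h(y,s)$ exists, and $h(x,s)\ge h_\infty(s)$ for all $x$.
\end{itemize}
Then $-\Delta u+\lambda Vu=h(x,u)$ has solutions $(\lambda_n,u_n)$ with $\lambda_n>0$, $0\le u_n\in H^1\setminus\{0\}$ and $\lambda_n+\|u_n\|_{H^1}+\|u_n\|_\infty\to0$.
\end{theorem}

The choice $h=qg$ gives \cite[Theorem 1.5]{ZZZ}. The choice $V=1$, $h=\sum_iq_ig_i$ gives \cite[Remark 1.4]{ZZZ}.

\begin{proof}
Put $p=2+4/N$, $f(x,s)=h(x,\min\{s^+,s_1\})$ and $F(x,s)=\int_0^sf(x,t)\,dt$. Use these in place of $qf$ and $qF$. By (a) and the boundedness of $h$, there is $K$, and for each $\eta>0$ there is $C_\eta$, such that
\[
0\le f(x,s)\le K|s|,\qquad 2F(x,s)\le\eta s^2+C_\eta|s|^p .
\]
In the definitions of $B$, $\mu$, $\mu_n$ and $\Phi$, replace $\|u\|_2^2$ by $M(u)=\int Vu^2$. Then $\mu\le K/V_0$, and \eqref{eq:pos} holds.

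\emph{Step 1.} Take $\|\varphi\|_2^2=\eps^2/V_\infty$, so that $\varphi_t\in B$. By (b), for any $L>0$ and all sufficiently small $t$ we have $E(\varphi_t)\le t^2(\|\nabla\varphi\|_2^2-L\|\varphi\|_p^p)$. Taking $L$ large gives $\mu>0$.

\emph{Step 2.} The sequence $(u_n)$ is bounded in $H^1$, because $\|\nabla u_n\|_2^2\le K\|u_n\|_2^2\le K\eps^2/V_0$. With $\eta=\mu V_0/4$, the identity $\|\nabla u_n\|_2^2+\mu_nM(u_n)=2\int F(x,u_n)$ gives
\[
\min\{1,\eta\}\|u_n\|_{H^1}^2\le C_\eta\|u_n\|_p^p .
\]
The cube argument then yields $y_n$ and $v\ne0$ as before.

\emph{Step 3.} Formulas \eqref{eq:cross} and \eqref{eq:ab} still hold, so \eqref{eq:split} holds with $M$ in place of $\|\cdot\|_2^2$. Since $M(v_n)\ge V_0\|v\|_2^2>0$, we have $w_n\in B$ for large $n$. Hence
\[
\limsup M(v_n)\le\eps^2,\qquad\limsup\Phi(v_n)\le0 .
\]
If $y_n=y$ infinitely often, take $u=v(\cdot-y)$. Otherwise $|y_n|\to\infty$. By (c) and dominated convergence, $F_\infty(s)=\lim_{|y|\to\infty}F(y,s)$ exists, $F(x,s)\ge F_\infty(s)$, and
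\[
M(v)\le V_\infty\|v\|_2^2=\lim M(v_n),\qquad \int F(x,v)\ge\int F_\infty(v)=\lim\int F(x,v_n).
\]
In this case take $u=v$. In both cases $u\in B\setminus\{0\}$ and $\Phi(u)=0$.

\emph{Step 4.} The same argument on $\{w:M(w)=M(u)\}$ gives $-\Delta u+\lambda Vu=f(x,u)$ with $\lambda\ge\mu>0$.

\emph{Step 5.} Testing with $\min\{u,0\}$ gives $u\ge0$. Then $u\le(K+1)R_1u$ as before, so $\|u\|_\infty\le C_0\|u\|_2\le C_0\eps/\sqrt{V_0}$. Thus $f(x,u)=h(x,u)$ for small $\eps$. Testing with $u$ and using (a),
\[
\|\nabla u\|_2^2+\lambda V_0\|u\|_2^2\le o(1)\,\|u\|_2^2\qquad(\eps\to0).
\]
So $\lambda\to0$ and $\|u\|_{H^1}\to0$ as $\eps\to0$.
\end{proof}

\end{document}
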